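# Many-to-many assignment markets: the core need not have a best allocation for either side

Claude

*Autonomous unpublished manuscript*

**Abstract.** In one-to-one and many-to-one assignment games, each side of the market has a core allocation that all its members weakly prefer to every other one. It has been an open question whether this remains true when agents on both sides may sign several contracts. We answer it in the negative for both standard many-to-many models. In the transportation game the property fails on an open set of markets with three firms and three workers. In the multiple-partners game it fails with all capacities at most two.

We also show that the property holds beyond many-to-one markets. If some optimal matching consists of stars, then the core is a lattice for any capacities, and the two side-optimal allocations can be recognized from a digraph and computed in polynomial time. For general transportation games, deciding whether a firm-optimal core allocation exists is coNP-hard.

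## 1 Introduction

Consider a labor market in which each firm can use several units of labor and each worker can supply several. Every unit that a worker supplies to a firm produces a given value, which the two can divide freely. The worth of a coalition is the largest value that its members can produce among themselves. The core consists of the divisions of the total worth to which no coalition can object.

When all capacities equal one, this is the assignment game of Shapley and Shubik (1971). Its core contains a *firm-optimal* allocation, at which all firms simultaneously receive their highest core payoffs, and also a *worker-optimal* one. Thus agents who compete for the same partners nevertheless agree on the best outcome. These allocations underlie the strategy-proof mechanisms of Demange (1982) and Leonard (1983).

There are two standard extensions to arbitrary capacities. In the *multiple-partners game* (Sotomayor, 1992), a firm and a worker trade at most one unit with each other. In the *transportation game* (Sánchez-Soriano et al., 2001; Sotomayor, 2002), they may trade any number of units. Both games have a non-empty core.

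Side-optimal elements are known to exist in certain subsets of these cores: the pairwise stable outcomes in the first model (Sotomayor, 1992, 1999), and the allocations given by dual prices in the second (Sotomayor, 2002). Less is known about the whole core. Sotomayor (2002) shows that it need not be a lattice, and that side-optimal core allocations do exist if one side has unit capacities. For that many-to-one case, Atay et al. (2024) characterize the extreme salary vectors by a digraph of tight constraints. The loss of the lattice structure does not exclude a best allocation for each side, and its existence in general has remained open; see Sotomayor (2002) and the survey by Núñez and Rafels (2015).

We first settle this question. In both models, the core may have neither a firm-optimal nor a worker-optimal allocation (Theorem 5). In the transportation game the failure survives perturbations of the values. In the multiple-partners game it appears with the smallest capacities that the many-to-one result allows.

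We then extend the positive result. It is enough that, in some optimal matching, each contract has a party who signs no other. Some of these parties may be firms and others workers, and unused capacities are unrestricted. In that case, quadratically many inequalities on salary differences describe the core (Proposition 7), and both side-optimal allocations exist (Theorem 8).

Finally, no efficiently checkable condition is both necessary and sufficient in the transportation game, unless P = NP (Theorem 10). The closest earlier hardness results concern a different question, namely whether a given allocation belongs to the core. They are due to Biró et al. (2018) for the multiple-partners game and, through a knapsack reduction, to Gangam et al. (2025) for the transportation game.

Sections 2 and 3 introduce the notation and the model. Section 4 contains the counterexamples, Section 5 the positive result, and Section 6 the hardness result. Section 7 concludes.

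## 2 Notations and definitions

A *transferable utility game* $(N,v)$ consists of a finite set $N$ of agents and a function $v:2^N\to\mathbb R$ with $v(\emptyset)=0$. For a vector $z$ and a set $S$ of its indices, we write $z(S)=\sum_{k\in S}z_k$. The *core* is
$$C(v)=\{z\in\mathbb R^N:\ z(N)=v(N),\ z(S)\ge v(S)\text{ for all }S\subseteq N\}.$$

Suppose that $N$ is the disjoint union of a set $F$ of firms and a set $W$ of workers. We then write $z=(x;y)$ with $x\in\mathbb R^F$ and $y\in\mathbb R^W$. Inequalities between vectors are coordinatewise.

**Definition 1.** A core allocation $(x^*;y^*)$ is *firm-optimal* if $x^*\ge x$ for every $(x;y)\in C(v)$. It is *worker-optimal* if $y^*\ge y$ for every $(x;y)\in C(v)$.

We do not require the best allocation for one side to be the worst for the other. Our negative results therefore also apply to that stronger notion.

## 3 The many-to-many assignment market and game

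A market consists of the sets $F$ and $W$, a non-negative matrix $A=(a_{ij})_{(i,j)\in F\times W}$, and a positive integer capacity $c_k$ for each agent $k\in N=F\cup W$.

A *matching* for a coalition $S$ is a non-negative integer matrix $\nu=(\nu_{ij})$, supported on pairs inside $S$, such that
$$\sum_{j\in W}\nu_{ij}\le c_i\quad(i\in F),\qquad \sum_{i\in F}\nu_{ij}\le c_j\quad(j\in W).$$
In the transportation model these are the only restrictions. In the multiple-partners model we also require $\nu_{ij}\le1$. Each unit of a matching is called a *contract*.

The value of $\nu$ is $a(\nu)=\sum_{i,j}a_{ij}\nu_{ij}$. In either model, $v(S)$ is the largest value of a matching for $S$. A matching for $N$ of value $v(N)$ is *optimal*.

We regard a matching $\mu$ as a bipartite multigraph on $N$, with one edge for each contract. Its *components* are the vertex sets of the connected components, including isolated agents. We write $\mu|_S$ for the set of contracts with both parties in $S$.

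**Proposition 2.** *Let $\mu$ be an optimal matching and $z\in C(v)$. Then $z\ge0$, and $z(X)=a(\mu|_X)$ for every component $X$ of $\mu$.*

*Proof.* A single agent has worth zero, so $z\ge0$. For every component we have $z(X)\ge v(X)\ge a(\mu|_X)$. Summed over the components, the two outer expressions both give $v(N)$. Hence equality holds for each component. ∎

## 4 Markets without a side-optimal core allocation

We begin with the transportation game.

**Example 3.** Three firms have capacities $(3,1,2)$ and three workers have capacities $(1,1,2)$. The values are
$$A=\begin{array}{c|ccc}
 & w_1&w_2&w_3\\ \hline
f_1&3&0&1\\
f_2&0&3&0\\
f_3&3&3&3
\end{array}$$
There are four units of labor, each worth at most 3. The only matching of value 12 assigns $w_1$ to $f_1$, $w_2$ to $f_2$, and both units of $w_3$ to $f_3$. By Proposition 2, every core allocation satisfies
$$x_1=3-y_1,\qquad x_2=3-y_2,\qquad x_3=6-y_3. \tag{1}$$
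We claim that the core is given by (1) and
$$0\le y_1\le3,\qquad 1\le y_2\le3,\qquad 2\le y_3\le y_1+y_2. \tag{2}$$

The following table lists the worths of the two-sided coalitions without $f_2$. Its columns are sets of workers.
$$\begin{array}{c|ccccccc}
 &\{1\}&\{2\}&\{3\}&\{1,2\}&\{1,3\}&\{2,3\}&\{1,2,3\}\\ \hline
\{f_1\}&3&0&2&3&5&2&5\\
\{f_3\}&3&3&6&6&6&6&6\\
\{f_1,f_3\}&3&3&6&6&9&7&10
\end{array}$$
The coalition $\{f_1,w_1,w_3\}$ gives $y_3\ge2$. The coalition $\{f_3,w_1,w_2\}$ gives $y_1+y_2\ge y_3$, and $N\setminus\{f_2\}$ gives $y_2\ge1$. The other inequalities in (2) follow from the non-negativity of payoffs.

Conversely, assume (1) and (2). All payoffs are then non-negative. In any matching, $f_2$ either produces nothing or hires $w_2$. In the second case the two agents have no other contracts, and they receive exactly what they produce. It therefore suffices to check the coalitions in the table.

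- The first row follows from $x_1+y_1=3$ and $y_3\ge2$.
- For the second row, we have $x_3+y_3=6$ and $x_3+y_1+y_2\ge6$. Since $y_1,y_2\le3$, also $x_3+y_1\ge3$ and $x_3+y_2\ge3$.
- The first four entries of the third row equal those of the second. The last three coalitions receive $9$, $\;9-y_1+y_2\ge7$, and $9+y_2\ge10$.

This proves the claim. In particular,
$$(3,1,4;\,0,2,2)\qquad\text{and}\qquad(2,2,4;\,1,1,2)$$
are core allocations. A firm-optimal allocation would need $x_1\ge3$ and $x_2\ge2$. But (1) and (2) give $x_1+x_2\le4$, so there is none.

The conflict arises as follows. Firm $f_1$ bids the salary of $w_3$ up to 2. Since $f_3$ could replace $w_3$ by the other two workers, they must earn at least 2 together. Worker $w_2$ can secure half of this amount by displacing one unit of $w_3$, which then goes to $f_1$. Worker $w_1$ cannot use the same threat against $f_1$, because the threat needs the cooperation of $f_1$. Either $f_1$ or $f_2$ may therefore pay the other half.

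Example 3 uses two contracts between the same pair. The next example shows that a chain of single contracts can have the same effect.

**Example 4.** Consider the multiple-partners game in which $w_1$ has capacity one, all other agents have capacity two, and
$$A=\begin{array}{c|cccc}
 &w_1&w_2&w_3&w_4\\ \hline
f_1&2&3&0&2\\
f_2&0&3&3&0\\
f_3&0&0&3&3\\
f_4&1&0&0&3
\end{array}$$
Let $\mu$ be the path $w_1,f_1,w_2,f_2,w_3,f_3,w_4,f_4$, whose value is 20. The only pairs of positive value outside $\mu$ are $(f_1,w_4)$ and $(f_4,w_1)$.

We use the standard argument by which pairwise stability implies the core inequalities (Sotomayor, 1992). Divide the value of each contract of $\mu$ into two non-negative shares, and let $z$ be the resulting payoff vector. Give each unused unit of capacity the share zero. Each agent $k$ then has $c_k$ shares, the smallest of which we call $m_k$.

Let $\nu$ be a matching for $S$ all of whose pairs outside $\mu$ satisfy
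$$m_i+m_j\ge a_{ij}. \tag{3}$$
Then $a(\nu)\le z(S)$. Indeed, each contract common to $\mu$ and $\nu$ is covered by its own two shares, and each other contract of $\nu$ is covered by one remaining share of each party.

First give the worker 1 in the contracts $(f_1,w_1)$, $(f_3,w_4)$ and $(f_4,w_4)$, and 0 in the others. This yields
$$z'=(4,6,5,2;\,1,0,0,2).$$
Here $m_{f_1}=m_{w_4}=m_{w_1}=1$, so (3) holds for all pairs outside $\mu$. Hence $v(N)=20$ and $z'\in C(v)$.

Next give the worker 1 in $(f_1,w_2)$, $(f_2,w_3)$ and $(f_3,w_4)$, and 0 in the others. This yields
$$z''=(4,5,5,3;\,0,1,1,1).$$
Now $m_{f_1}=2$, so the only pair outside $\mu$ that violates (3) is $(f_4,w_1)$. We may discard contracts of value zero and examine each component of a matching separately. A component containing the contract $(f_4,w_1)$ is an initial segment of one of the following two paths. Below each agent we record the value and the total payoff of the segment that ends there.
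$$\begin{array}{c|cccccccc}
 &w_1&f_4&w_4&f_3&w_3&f_2&w_2&f_1\\ \hline
\text{value}&0&1&4&7&10&13&16&19\\
\text{payoff}&0&3&4&9&10&15&16&20
\end{array}$$
$$\begin{array}{c|cccccccc}
 &w_1&f_4&w_4&f_1&w_2&f_2&w_3&f_3\\ \hline
\text{value}&0&1&4&6&9&12&15&18\\
\text{payoff}&0&3&4&8&9&14&15&20
\end{array}$$
The payoff always covers the value, so $z''\in C(v)$.

Finally, let $(x;y)$ be any core allocation. The coalitions $\{w_1,f_4,w_4,f_3,w_3\}$ and $\{w_1,f_1,w_2\}$ can produce 10 and 5. Adding their constraints gives $20-x_2+y_1\ge15$, that is,
$$x_2\le5+y_1.$$
The coalition $N\setminus\{f_4,w_1\}$ can produce 17 with the cycle $f_1,w_2,f_2,w_3,f_3,w_4$. Thus
$$x_4\le3-y_1.$$
It follows that $x_2+x_4\le8$. Since $z'$ gives 6 to $f_2$ and $z''$ gives 3 to $f_4$, no core allocation is firm-optimal.

**Theorem 5.**

**(A)** *With the capacities of Example 3, every non-negative matrix sufficiently close to the matrix of that example defines a transportation game without a firm-optimal core allocation.*

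**(B)** *There is a multiple-partners game with all capacities at most two and without a firm-optimal core allocation.*

**(C)** *In each model there is a game that has neither a firm-optimal nor a worker-optimal core allocation.*

*Proof.* For (A), the optimal matching of Example 3 is unique, so it remains optimal after a small perturbation. By Proposition 2, we may again use $y$ as coordinates for the core, and each $x_i$ is a constant minus $y_i$.

Coalitions that are unions of the pairs $\{f_i,w_i\}$ satisfy their constraints automatically, because the matching is optimal. For any other coalition $S$, the expression $z(S)-v(S)$ is a non-constant affine function of $y$. Before the perturbation it is non-negative on the polytope (2), and hence positive in its interior.

The points $(0.1,\,2.1,\,2.1)$ and $(1.1,\,1.1,\,2.1)$ lie in that interior. By continuity, both remain in the core after a small perturbation. A firm-optimal allocation would therefore satisfy $y_1\le0.1$ and $y_2\le1.1$. On the other hand, the constraints of $\{f_1,w_1,w_3\}$ and $\{f_3,w_1,w_2\}$ still bound $y_1+y_2$ from below by a number close to 2. This is a contradiction.

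Part (B) is Example 4.

For (C), take the relevant example together with a copy in which firms and workers exchange roles. Give value zero to all pairs across the two markets. The core of the combined game is the product of the two cores. The first factor has no firm-optimal element and the second has no worker-optimal element. ∎

## 5 Star matchings and side-optimal allocations

The obstacle in Example 3 is the inequality $y_1+y_2\ge y_3$, which bounds a sum of two salaries from below. We now identify a class of markets in which all such inequalities are redundant. The results of this section hold in both models.

**Definition 6.** A matching is a *star matching* if each of its contracts has a party who has no other contract.

Each non-trivial component of a star matching consists of a *center* and some *leaves*, and each leaf has exactly one contract, with the center. If the component has only one contract, we choose either party as the center. Every matching of a many-to-one market is a star matching. In general, however, centers may lie on both sides of the market, and leaves may have unused capacity.

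Fix an optimal star matching $\mu$, and let $E$ be its set of contracts. For $e=(i,j)\in E$, write $a_e=a_{ij}$. A *salary vector* $t\in\mathbb R^E$ gives $t_e$ to the worker of $e$ and $a_e-t_e$ to the firm of $e$. Let $z^t$ be the resulting payoff vector.

The payoffs of the leaves determine $t$, and each center receives the rest of the value of its component. By Proposition 2, every core allocation therefore equals $z^t$ for exactly one $t$.

A coalition $S$ *cuts* a contract of $\mu$ if it contains exactly one of the two parties. For every $S$,
$$z^t(S)=a(\mu|_S)+\sum_{\substack{e\text{ cut}\\ \text{worker in }S}}t_e+\sum_{\substack{e\text{ cut}\\ \text{firm in }S}}(a_e-t_e). \tag{4}$$

Deleting a contract $e$ splits its component into two sets of agents. Let $F_e$ be the set that contains the firm of $e$, and $W_e$ the set that contains its worker. We add a symbol $0$, with $F_0=W_0=\emptyset$ and $t_0=a_0=0$.

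A pair $(e,e')$ of elements of $E\cup\{0\}$ is *admissible* unless both are contracts of the same component. For an admissible pair, define
$$S_{ee'}=N\setminus(F_e\cup W_{e'}),\qquad \gamma_{ee'}=v(S_{ee'})-a(\mu|_{S_{ee'}})\ge0.$$
The coalition $S_{ee'}$ cuts only $e$, whose worker it keeps, and $e'$, whose firm it keeps. By (4), its core constraint is
$$t_e+(a_{e'}-t_{e'})\ge\gamma_{ee'}. \tag{5}$$

**Proposition 7.** *Let $\mu$ be an optimal star matching. Then $z^t\in C(v)$ if and only if (5) holds for every admissible pair.*

*Proof.* Only sufficiency needs a proof. The pairs $(e,0)$ and $(0,e)$ give $0\le t_e\le a_e$, so all terms in (4) are non-negative. Let $\nu$ be a matching for a coalition $S$. We show that $a(\nu)\le z^t(S)$.

Give each agent $k$ a set of $c_k$ slots, and place the contracts of $\mu$ in distinct slots at each agent. Do the same for $\nu$, in such a way that a contract common to both matchings occupies the same two slots. Then $\mu|_S$ and $\nu$ are one-to-one matchings on the slots.

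Their symmetric difference splits into slot-disjoint alternating paths and cycles, which we call *pieces*. For a piece $P$, let $g(P)$ be the value of its $\nu$-edges minus the value of its $\mu$-edges. Then
$$a(\nu)=a(\mu|_S)+\sum_P g(P). \tag{6}$$

Call an end of a path *open* if its incident edge belongs to $\nu$. A path with two open ends has odd length. Hence each piece has at most one open end at a worker and at most one at a firm. A slot that holds a cut contract has no edge of $\mu|_S$, so it can occur in a piece only as an open end.

Fix a piece $P$. Let $e$ be the cut contract held by its open worker end, with $e=0$ if there is no such end or no such contract. Define $e'$ in the same way from the open firm end. We make two observations.

*The pair $(e,e')$ is admissible.* Suppose that both are contracts of one component. If its center is a firm, then this center lies outside $S$ because of $e$, and inside $S$ because of $e'$. If the center is a worker, the same contradiction arises with the roles of $e$ and $e'$ reversed.

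*All agents on $P$ belong to $S_{ee'}$.* Suppose $e\ne0$, so that the firm of $e$ lies outside $S$. If this firm is a leaf, it is the only member of $F_e$. If it is a center, the other members of $F_e$ are workers without any contract in $\mu|_S$. Such a worker could occur on $P$ only as an open end. But the only open worker end of $P$ belongs to the worker of $e$, who is not in $F_e$. Thus $P$ avoids $F_e$, and by symmetry it avoids $W_{e'}$.

Now start from $\mu|_{S_{ee'}}$ and exchange the edges along $P$. The open ends of $P$ are free in this matching, since under $\mu$ each holds $e$, $e'$, or nothing. The result therefore respects all capacities. In the multiple-partners model, the added pairs are distinct and do not belong to $\mu$, so no pair is repeated.

We have obtained a matching for $S_{ee'}$. Together with (5), this gives
$$g(P)\le\gamma_{ee'}\le t_e+(a_{e'}-t_{e'}).$$
Each cut contract is associated with at most one piece. Summing over the pieces and comparing (6) with (4), we get $a(\nu)\le z^t(S)$. ∎

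Let $T$ be the set of salary vectors that satisfy (5). For $t\in T$, the *tight digraph* has node set $E\cup\{0\}$, with an arc from $e'$ to $e$ whenever $(e,e')$ is admissible and (5) holds with equality. This construction, and the criterion in part (B) below, extend those given for many-to-one markets by Atay et al. (2024).

**Theorem 8.** *Suppose that a transportation game or a multiple-partners game has an optimal star matching.*

**(A)** *The set $T$ is a lattice with a least element $\underline t$ and a greatest element $\overline t$. The allocation $z^{\underline t}$ is firm-optimal, and $z^{\overline t}$ is worker-optimal.*

**(B)** *A vector $t\in T$ equals $\underline t$ if and only if every node of its tight digraph can be reached from $0$. It equals $\overline t$ if and only if $0$ can be reached from every node.*

**(C)** *Given the star matching, both allocations can be computed in polynomial time.*

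*Proof.* The core is non-empty in both models (Sotomayor, 1992; Sánchez-Soriano et al., 2001). By Proposition 7, $T$ is therefore non-empty and compact. Each inequality (5) bounds a single difference $t_e-t_{e'}$, so it is preserved under coordinatewise minimum and maximum. Hence $T$ is a lattice with a least and a greatest element. The payoffs of firms decrease with $t$ and those of workers increase with $t$. This proves (A).

For (B), suppose that the set $U$ of nodes not reachable from $0$ is non-empty. Every inequality (5) with $e\in U$ and $e'\notin U$ is strict. We can then lower all salaries in $U$ by a small common amount and stay in $T$, so $t\ne\underline t$.

Conversely, suppose that there is a tight path from $0$ to $e$. Adding the inequalities along it shows that $t'_e\ge t_e$ for every $t'\in T$. If this holds for all $e$, then $t=\underline t$. The proof for $\overline t$ is symmetric.

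For (C), a star matching has fewer than $|N|$ contracts. The constants $\gamma_{ee'}$ are thus obtained from $O(|N|^2)$ minimum-cost flow problems. Minimizing and maximizing $\sum_e t_e$ over $T$ then gives $\underline t$ and $\overline t$. ∎

## 6 Deciding whether a firm-optimal allocation exists

One may ask for a condition that is necessary as well as sufficient. We show that the conflict of Example 3 can be made to appear exactly when an instance of SUBSET SUM has a solution.

An instance consists of positive integers $h_1,\dots,h_n$ and $Q$. A *solution* is a set $J\subseteq\{1,\dots,n\}$ with $h(J)=Q$. Deciding whether one exists is NP-complete (Karp, 1972). After doubling, we may assume that all these numbers are even. Put $K=Q+1$ and $H=\sum_jh_j$.

We build a transportation market with firms $f,f',g_0,g_1,\dots,g_n$ and workers $w,q_0,q_1,\dots,q_n,p_1,\dots,p_n$. In this section the index $j$ ranges over $1,\dots,n$. The capacities, and an auxiliary price $\pi$ per unit of capacity, are
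$$\begin{array}{c|cccc|cccc}
 &f&f'&g_0&g_j&w&q_0&q_j&p_j\\ \hline
c&2H+K&1&K&h_j&1&K&h_j&h_j\\
\pi&0&1&2K-1&K&1&1&K&K+1
\end{array}$$
The positive values per unit are the following.

- Firm $f$ values each $p_j$ at $K+1$, each $q_j$ at $K$, and $q_0$ at 1.
- Firm $f'$ values $w$ at 2.
- Firm $g_0$ values $w$ and $q_0$ at $2K$, and each $p_j$ at $3K$.
- Firm $g_j$ values $p_j$ and $q_j$ at $2K$.

For each pair $(g_j,p_j)$, the two prices add up to the value plus one. For every other pair of positive value, they add up to the value exactly. Consequently, if $\nu$ is a matching for $S$ that uses only pairs of positive value, then
$$\sum_{k\in S}\pi_kc_k-a(\nu)=\sum_{k\in S}\pi_k\,u_k+\sum_j\nu_{g_jp_j}\ \ge\ 0, \tag{7}$$
where $u_k$ is the unused capacity of agent $k$. This is the duality argument of Owen (1975), with the slack made explicit.

Let $\mu$ assign all units of every $p_j$ to $f$, the worker $w$ to $f'$, all units of $q_0$ to $g_0$, and all units of $q_j$ to $g_j$. For $S=N$ and $\nu=\mu$, the expression (7) is zero. Hence $\mu$ is optimal. Each of its components contains one firm, so by Proposition 2 the payoffs of the workers determine a core allocation. We write
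$$\tau_j=y_{p_j}-Kh_j,\qquad \omega=y_w.$$

**Proposition 9.** *Every core allocation of this market satisfies*
$$y_{q_0}\ge K,\qquad y_{q_j}\ge Kh_j, \tag{8}$$
$$0\le\tau_j\le h_j,\qquad 1\le\omega\le2,\qquad \omega+\tau(J)\ge K\ \text{ for every solution }J. \tag{9}$$
*Conversely, any $(\tau,\omega)$ that satisfies (9), together with equality in (8), defines a core allocation.*

*Proof.* Take a core allocation. We use Proposition 2 throughout.

Adding $q_0$ or $q_j$ to the component of $f$ gives (8). The coalition $\{g_j,p_j\}$ gives $y_{p_j}\ge y_{q_j}$, so $\tau_j\ge0$. Removing $p_j$ from the component of $f$ gives $\tau_j\le h_j$. The inequality $x_{f'}\ge0$ gives $\omega\le2$.

In the coalition $N\setminus\{f'\}$, firm $g_0$ can replace one unit of $q_0$ by $w$, and $f$ can hire the released unit. Hence $\omega\ge1$.

Finally, let $J$ be a solution. The coalition formed by $g_0$, $w$ and the workers $p_j$ with $j\in J$ can produce $2K+3KQ$. By (8), $x_{g_0}\le2K^2-K$. Thus
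$$2K^2-K+\omega+KQ+\tau(J)\ge2K+3KQ,$$
which simplifies to $\omega+\tau(J)\ge K$.

For the converse, let $z$ be the allocation in the statement. Each of $g_0,q_0,g_j,q_j$ receives exactly its price times its capacity. The remaining payoffs are
$$z_{p_j}=\pi_{p_j}c_{p_j}-(h_j-\tau_j),\qquad z_f=\sum_j(h_j-\tau_j),\qquad z_w=\omega,\qquad z_{f'}=2-\omega.$$
All payoffs are non-negative, and their sum is $v(N)$.

Let $\nu$ be a matching for $S$ that uses only pairs of positive value. If $f'$ hires $w$, these two agents receive exactly what they produce, and we remove both. Otherwise $f'$ produces nothing. We may therefore assume $f'\notin S$.

If $f\in S$, then $z(S)\ge\sum_{k\in S}\pi_kc_k\ge a(\nu)$ by (7). So suppose $f\notin S$. Let $I=\{j:p_j\in S\}$, and let $b\le K$ be the number of units that the workers $p_j$ supply to $g_0$. Every other unit of a worker $p_j\in S$ is unused or goes to $g_j$. Therefore
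$$h(I)=b+\sum_{j\in I}u_{p_j}+\sum_j\nu_{g_jp_j}.$$
Combining this with (7), we obtain
$$z(S)-a(\nu)=R+\tau(I)+(\omega-1)\mathbf 1_{\{w\in S\}}-b, \tag{10}$$
where
$$R=\sum_{k\in S}\pi_ku_k-\sum_{j\in I}u_{p_j}.$$
An unused unit of $w$ or $q_0$ contributes 1 to $R$. An unused unit of any other member of $S$ contributes at least $K$.

Consequently, (10) is non-negative if $b=0$, or if some member of $S\setminus\{w,q_0\}$ has unused capacity. Assume that neither holds. In particular, $g_0$ belongs to $S$ and uses its whole capacity.

*Case 1: $q_0\in S$.* Worker $q_0$ can work only for $g_0$, and the two have the same capacity. At least $b$ units of $q_0$ are therefore unused. So $R\ge b$, and (10) is non-negative.

*Case 2: $q_0\notin S$.* Then $b=Q$ if $g_0$ hires $w$, and $b=Q+1$ otherwise.

No worker $p_j$ is divided between $g_0$ and $g_j$. If one were, then $g_j$ would fill its capacity with some but not all units of $q_j$, and $q_j\in S$ would have unused capacity. Hence $b=h(J)$ for some $J\subseteq I$.

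Since $h(J)$ and $Q$ are even, we have $b=Q$. Thus $J$ is a solution and $w\in S$. By (9), $\tau(I)+\omega-1\ge K-1=b$, so (10) is again non-negative. ∎

**Theorem 10.** *Deciding whether a transportation game has a firm-optimal core allocation is coNP-hard, when values and capacities are given in binary.*

*Proof.* The market above is constructed in polynomial time. We show that it has a firm-optimal core allocation if and only if the instance has no solution.

Suppose that there is no solution. Then $(\tau,\omega)=(0,1)$ satisfies (9). By Proposition 9, the corresponding core allocation gives every worker the lowest possible core payoff. It is therefore firm-optimal.

Now suppose that there is a solution, and that $z^*$ is firm-optimal, with parameters $(\tau^*,\omega^*)$. The pair $(\tau,\omega)=(h,1)$ satisfies (9) and gives 1 to $f'$. Hence $\omega^*=1$. By (9), $\tau^*(J)\ge Q$ for every solution $J$, and in particular $\tau^*\ne0$. The pair
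$$\tau=\Bigl(1-\frac1Q\Bigr)\tau^*,\qquad \omega=2$$
also satisfies (9), because $\omega+\tau(J)\ge2+(Q-1)=K$. It defines a core allocation in which $f$ pays its workers strictly less in total than at $z^*$. This contradicts firm-optimality. ∎

## 7 Concluding remarks

In many-to-many assignment markets, the agents of one side may disagree about the best core allocation. A rule that always selects the firm-optimal or the worker-optimal core allocation is therefore undefined on the full domain of either model. It is well defined on markets with an optimal star matching. Example 3 departs from that class only by having two contracts between one pair of agents.

Two narrower questions are not settled here. The transportation game of Example 3 has a firm of capacity three, and we do not know whether side-optimal allocations always exist in that model when all capacities are at most two. In addition, Theorem 10 uses large capacities, so it does not determine the complexity of the existence problem when capacities are bounded.
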